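\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainresult}{Theorem}

\newcommand{\Sig}{\Sigma_0}
\newcommand{\N}{\mathsf N}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Subset sums of zero-sum-free sets]{A short proof of the exact bound for\\ subset sums of zero-sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu, and independently Han and Zhong, showed that for all sufficiently
large $k$ the least number of nonempty subset sums of a zero-sum-free
$k$-element set in a finite abelian group is $\lfloor k^2/2\rfloor+1$.
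We give a short proof of this formula and of the classification of the
extremal sets. Parseval's identity lifts most of the set to a group of
rank one, where the structure is found by counting residue classes.
No inverse theorem for iterated sumsets and no prior asymptotic formula
is needed.
\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are abelian and additive. Given a finite set
$S$ in a group, let $\Sig(S)$ collect the sums of all its subsets, the
empty one included, and put
\[
 M(S)=|\Sig(S)|,\qquad \N(S)=M(S)-1.
\]
The set $S$ is \emph{zero-sum-free} when only its empty subset has sum
zero. In that case $\N(S)$ is the number of different sums of nonempty
subsets. Let $f(k)$ be the least value of $\N(S)$ over all zero-sum-free
$k$-element subsets of finite groups, and let $F(k)=\lfloor k^2/2\rfloor+1$.

The problem of determining $f(k)$ goes back to Eggleton and Erd\H{o}s
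\cite{EE}, whose examples give $f(k)\le F(k)$. Olson \cite{Olson} proved
$f(k)\ge k^2/9$. The two theorems below were obtained by Liu
\cite[Theorems 1 and 2]{Liu} and, independently, by Han and Zhong; their
work is combined in \cite{HLZ}. Our contribution is a simpler proof.

\begin{mainresult}\label{th:exact}
The equality $f(k)=F(k)$ holds for all $k\ge k_0$, where $k_0$ is an
absolute constant.
\end{mainresult}

\begin{mainresult}\label{th:structure}
Let $k$ be sufficiently large and let $S$ be a zero-sum-free $k$-element
subset of a finite group. Then $\N(S)=f(k)$ exactly when there are a
subgroup $H$ of order $h\in\{2,4,6\}$ and an element $g$ such that, with
$k-h/2=hm+b$ and $0\le b<h$,
\begin{enumerate}
\item $|S\cap H|=h/2$, $\Sig(S\cap H)=H$, and $b=0$ unless $h=2$;
\item $S\setminus H$ is made up of the cosets $g+H,\ldots,mg+H$ and
$b$ elements of $(m+1)g+H$;
\item the order of $g+H$ exceeds $hm(m+1)/2+b(m+1)$.
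\end{enumerate}
\end{mainresult}

In a separate computer-assisted refinement, Liu reports that one may
take $k_0=185$ \cite[Appendix A]{Liu}. We do not recover that numerical
value. Our threshold is effective but far larger.

Liu's proof of Theorem~\ref{th:exact} begins by establishing
$f(k)\ge k^2/2-O(k\log k)$, using Kneser's theorem and the critical pair
methods of \cite{BGGH}. It then applies the Tao--Vu inverse theorem for
iterated sumsets \cite{TV} to find a coset progression, and it treats
trivial and nontrivial subgroups separately. The inputs of \cite{HLZ}
include Kneser's theorem, a theorem on restricted sumsets, and the
asymptotically sharp bound of Griffiths \cite{Griffiths}. We use none
of these. The only results we quote are the three classical inequalities
\eqref{eq:scherk}--\eqref{eq:linear}.

Our proof has three steps. Parseval's identity first supplies a
character that is close to $1$ on almost all of $S$, and this character
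lifts most of $S$ to an infinite group of rank one. We then cut the
lifted set into pieces so small that their subset sums project
injectively. Inside its piece, an element $x$ creates a new sum in
every residue class modulo $x$ that is already occupied, and Scherk's
inequality lets us add the contributions of the pieces. This one count,
inequality \eqref{eq:key}, gives the constant $1/2$ and also shows that
$S$ almost fills a progression of cosets. Finally we grow an interval
of full cosets inside $\Sig(S)$, in the same way for subgroups of all
orders.

The first two steps replace both the asymptotic estimate and the inverse
theorem in \cite{Liu}. Their ingredients have precedents. Deshouillers
and Freiman \cite{DF} used Fourier analysis to find a small dilate of a
set whose subset sums do not cover $\mathbb Z/p\mathbb Z$; see also
\cite{DP}. Reduction modulo a largest element is a method of Lev and
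Smeliansky \cite{LS}, and Conlon, Fox, and Pham \cite{CFP} count new
subset sums of integers by residue classes in the same way as we do.
The greedy choice of almost invariant sets of sums comes from the
method of Erd\H{o}s and Heilbronn \cite{EH}, and we use it in the form
found in \cite[Section 8]{Liu}. The third step is a shortened version of
the interval arguments in \cite[Sections 9--11]{Liu} and
\cite[Section 3]{HLZ}.

\section{Notation and tools}

Call a set \emph{admissible} if it arises from a zero-sum-free subset of
a finite group by changing the signs of some elements. No two distinct
elements of a zero-sum-free set are opposite, so sign changes preserve
its size. Replacing $x$ by $-x$ translates the set of subset sums by
$-x$, so sign changes also preserve $M$. The following facts about
zero-sum-free sets therefore hold for every admissible set $A$:
\begin{align}
 \N(A)&\ge\N(P)+\N(A\setminus P)\quad\text{for }P\subseteq A,
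   \label{eq:scherk}\\
 \N(A)&\ge|A|^2/9,\label{eq:olson}\\
 M(A)&\ge2|A|,\quad\text{with strict inequality if }|A|\ge4.
   \label{eq:linear}
\end{align}
The first is a case of Scherk's theorem \cite{Scherk} that
$|X+Y|\ge|X|+|Y|-1$ whenever $X\cap(-Y)=\{0\}$. The second is Olson's
bound \cite{Olson}. The third is due to Eggleton and Erd\H{o}s
\cite{EE}; see also \cite{GLPS}. By \eqref{eq:scherk}, removing an
element from an admissible set strictly decreases $M$.

For a finite set $B$ put $\lambda_B(x)=|(B+x)\setminus B|$. This is half
the size of the symmetric difference of $B$ and $B+x$, so
$\lambda_B(-x)=\lambda_B(x)$ and
$\lambda_B(x+y)\le\lambda_B(x)+\lambda_B(y)$. If $x\notin P$, then
\begin{equation}\label{eq:increment}
 M(P\cup\{x\})=M(P)+\lambda_{\Sig(P)}(x).
\end{equation}
The next lemma is the well-known $3/2$ argument of Freiman.

\begin{lemma}\label{lem:three-halves}
If $X=-X$ contains $0$ and generates a finite group $Q$, then
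$|X+X|\ge\min\{|Q|,3|X|/2\}$.
\end{lemma}

\begin{proof}
Suppose $|X+X|<3|X|/2$. For $x,y\in X$, the subsets $X+x$ and $X+y$ of
$X+X$ share more than $|X|/2$ points. Thus $|X\cap(X+z)|>|X|/2$ for all
$z\in X-X$. If $z,z'\in X-X$, it follows that $X+z$ meets $X+z'$, and so
$z-z'\in X-X$. Hence $X+X=X-X$ is a subgroup containing $X$, and it
equals $Q$.
\end{proof}

\begin{lemma}\label{lem:residues}
Let $B,C$ be finite nonempty subsets of a group, let $0\le\eta\le1/2$,
and suppose that $\lambda_B(y)\le\eta|B|$ for every $y\in C$. Let
$x\in C$ have infinite order. Suppose that $w=|\gen C/\gen x|$ is finite
and that $C$ meets at least $j$ cosets of $\gen x$. Then every finite
set $Z\supseteq B$ satisfies
\[
 \lambda_Z(x)\ge(1-2\eta)\min\{w,3j/2\}.
\]
\end{lemma}

\begin{proof}
Let $X=C\cup(-C)\cup\{0\}$. Lemma~\ref{lem:three-halves}, applied in
$\gen C/\gen x$, gives a set $Y\subseteq X+X$ of at least
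$\min\{w,3j/2\}$ elements that are distinct modulo $\gen x$. For each
$z\in Y$, the number of $u\in B$ with $u+z\notin B$ is
$\lambda_B(z)\le2\eta|B|$. By averaging, some $u\in B$ has
$|(u+Y)\cap B|\ge(1-2\eta)|Y|$. So $Z$ meets at least $(1-2\eta)|Y|$
cosets of $\gen x$. As $Z$ is finite and $x$ has infinite order, each of
these cosets contains a point of $(Z+x)\setminus Z$.
\end{proof}

From now on $S$ is an admissible $k$-element subset of a finite group
$G$, the integer $k$ is sufficiently large, and
\begin{equation}\label{eq:standing}
 \N(S)\le F(k).
\end{equation}
All $O$ and $o$ estimates refer to $k\to\infty$ and are uniform in $S$
and $G$.

\section{A character with small arguments}

For a character $\chi$ we write $\chi(x)=\exp(2\pi\mathrm i\theta_x)$,
where $-1/2<\theta_x\le1/2$.

\begin{lemma}\label{lem:character}
There are a subgroup $K\le G$, a character $\chi$ of $K$, and a set
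$S'\subseteq S\cap K$ of size $k-o(k)$ such that
$0<|\theta_x|\le k^{-1/3}$ for all $x\in S'$.
\end{lemma}

\begin{proof}
Consider a nonempty set $A\subseteq S$ and let $K=\gen A$. Remove one
element of $A$ to form $A'$. Then $M(A')+1\le M(A)\le\min\{|K|,k^2\}$.
Let $\mu$ be the distribution of the sum of a uniformly random subset of
$A'$. Its support has $M(A')$ points, so Parseval's identity and the
Cauchy--Schwarz inequality give
\[
 \frac1{|K|}\sum_{\chi\ne1}\prod_{x\in A'}\cos^2(\pi\theta_x)
 =\sum_{z\in K}\mu(z)^2-\frac1{|K|}
 \ge\frac1{M(A')}-\frac1{M(A')+1}\ge k^{-4}.
\]
Fix a nontrivial character $\chi$ of $K$ whose product is at least
$k^{-4}$. Since $\cos^2(\pi\theta)\le\exp(-4\theta^2)$ for
$|\theta|\le1/2$, we have $\sum_{x\in A'}\theta_x^2\le\log k$. Hence all
but at most $k^{2/3}\log k+1$ elements of $A$ belong to one of the sets
\[
 A_0=\{x\in A:\theta_x=0\},\qquad
 A_1=\{x\in A:0<|\theta_x|\le k^{-1/3}\}.
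\]

Put $r=\lceil k^{1/4}\rceil$. If $|A_1|\ge r$, take $r$ elements of
$A_1$ and choose their signs so that their arguments are positive. Their
$r+1$ partial sums lie in different cosets of $\ker\chi$, because
$rk^{-1/3}<1$. Thus $k^2\ge rM(A_0)\ge r|A_0|^2/9$ by \eqref{eq:olson}.
In this case $|A_0|=o(k)$ and $|A_1|=|A|-o(k)$.

If $|A_1|<r$, then $|A_0|=|A|-o(k)$. Moreover $M(A_0)\le M(A)/2$,
because some element of $A$ lies outside $\ker\chi$.

Start with $A=S$, and replace $A$ by $A_0$ whenever the second case
occurs. Four replacements would leave $k-o(k)$ elements with at most
$k^2/16$ subset sums, contrary to \eqref{eq:olson}. So the first case
occurs after at most three replacements, and we take $S'=A_1$.
\end{proof}

\section{A progression of almost full cosets}

\begin{proposition}\label{prop:progression}
There are a subgroup $H\le G$ of order $h$, an element $g\in G$ whose
order $q$ modulo $H$ satisfies $hq>2k$, and a positive multiple $d=o(k)$
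of $h$ with the following property. After sign changes, $S$ contains all
but at most $d$ elements of
\begin{equation}\label{eq:progression}
 \bigcup_{0<hi\le0.9k}(ig+H).
\end{equation}
\end{proposition}

\begin{proof}
Take $K,\chi,S'$ from Lemma~\ref{lem:character}, and change signs so
that $\theta_x>0$ on $S'$. We work with the lifted set
$T=\{(x,\theta_x):x\in S'\}$ in the group
\[
 \{(z,s)\in K\times\mathbb Q:\chi(z)=\exp(2\pi\mathrm is)\},
\]
whose second coordinate we denote by $\theta$. If $P\subseteq T$, the
values of $\theta$ on $\Sig(P)$ lie in $[0,|P|k^{-1/3}]$. Two points
with the same projection to $G$ have values of $\theta$ differing by an
integer. Therefore $M(T)\le kM(S)\le k^3$, and the projection is
injective on $\Sig(P)$ whenever $|P|<k^{1/3}$.

Put $\eta=1/\log k$ and $t=\lceil k^{3/4}\rceil$. Choose disjoint sets
$U_1,\ldots,U_t\subseteq T$ in turn. Each $U_i$ starts empty, and we
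adjoin to it an unused element of $T$ as long as there is one that
multiplies $M(U_i)$ by more than $1+\eta$. The bound $M(T)\le k^3$ gives
$|U_i|=O(\log^2k)$. The set $C$ of elements that are never used
therefore has size $c=k-o(k)$. By \eqref{eq:increment} and the stopping
rule,
\begin{equation}\label{eq:invariant}
 \lambda_{\Sig(U_i)}(x)\le\eta M(U_i)\qquad(x\in C,\ 1\le i\le t).
\end{equation}

List $C$ as $x_1,\ldots,x_c$ with $0<\theta(x_1)\le\cdots\le\theta(x_c)$,
and let $\Gamma=\gen C$. The group $\theta(\Gamma)\le\mathbb Q$ is
infinite cyclic. Choose $(g,s)\in\Gamma$ with $s$ its positive
generator, write the kernel of $\theta$ on $\Gamma$ as $H\times\{0\}$,
and let $h=|H|$. If $\theta(x_j)=i_js$, then $x_j$ projects into
$i_jg+H$, and
\[
 w_j:=|\Gamma/\gen{x_j}|=hi_j .
\]
In particular $w_j$ is nondecreasing. The elements $x_1,\ldots,x_j$ are
distinct modulo $\gen{x_j}$, since their values of $\theta$ differ by
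less than $\theta(x_j)$. Hence $w_j\ge j$.

Distribute $C$ as evenly as possible among $U_1,\ldots,U_t$, and call
the enlarged sets $P_1,\ldots,P_t$. Each has at most
$k^{1/4}+O(\log^2k)<k^{1/3}$ elements, so its subset sums project
injectively. Build $P_i$ from $U_i$ one element at a time. By
\eqref{eq:invariant} and Lemma~\ref{lem:residues} with $B=\Sig(U_i)$,
the element $x_j$ creates at least $(1-2\eta)\min\{w_j,3j/2\}$ new sums.
The projections of the $P_i$ are disjoint subsets of $S$, so
\eqref{eq:scherk} yields
\begin{equation}\label{eq:key}
 \N(S)\ge\sum_{i=1}^t\N(P_i)\ge(1-2\eta)\sum_{j=1}^c\min\{w_j,3j/2\}.
\end{equation}
We compare this with \eqref{eq:standing} and subtract
$\sum_{j\le c}j=k^2/2-o(k^2)$ to get
\begin{equation}\label{eq:excess}
 \sum_{j=1}^c\min\{w_j-j,\ j/2\}=o(k^2).
\end{equation}

All terms of this sum are nonnegative. Fix $0<\varepsilon<0.1$, and
suppose that $w_j>j+2\varepsilon k$ for some $j\le0.9k$. For
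$0\le r\le\varepsilon k$, the term of index $j+r$ is then at least
$\min\{\varepsilon k,r/2\}=r/2$. These terms add up to at least
$(\varepsilon^2/4-o(1))k^2$, which contradicts \eqref{eq:excess}. Thus
\[
 w_j\le j+o(k)\qquad\text{uniformly for }j\le0.9k.
\]
In particular $h\le w_1=o(k)$. The set \eqref{eq:progression} has at
most $0.9k$ elements, and it contains the projections of the first
$0.9k-o(k)$ of the $x_j$, which are distinct elements of $S$. So only
$o(k)$ of its elements are missing from $S$, and a suitable $d$ exists.

Finally, $\chi$ is trivial on $H$ and $\chi(g)=\exp(2\pi\mathrm is)$, so
$qs$ is a positive integer. Hence
$hq\ge h/s=w_c/\theta(x_c)\ge ck^{1/3}>2k$.
\end{proof}

\section{From cosets to intervals of subset sums}

Keep the notation of Proposition~\ref{prop:progression}, and let
$J=H+\gen g$, a group of order $hq$. For $0\le i\le q/2$, give each
$x\in ig+H$ the \emph{weight} $w(x)=hi$. We negate those elements of
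$S\cap J$ that have no weight, after which all of them have one. Write
$w(P)$ for the total weight of a set $P$. Each weight is carried by
exactly $h$ elements of $J$. In a set of elements of positive weight,
the $j$th lightest thus has weight at least $h\lceil j/h\rceil\ge j$.

Let $D$ consist of the elements of $S\cap J$ with weight in $(0,0.9k]$,
listed as $y_1,y_2,\ldots$ by nondecreasing weight. Since $hq>2k$,
Proposition~\ref{prop:progression} says that $D$ omits at most $d$
elements with weight in this range. Recalling that $h\le d=o(k)$, we
find $|D|\ge0.9k-2d$ and
\begin{equation}\label{eq:gaps}
 w(y_1)\le2d,\qquad w(y_{j+1})-w(y_j)\le2d,\qquad
 w(D\setminus\{y_1\})\ge0.4k^2.
\end{equation}

For multiples $\alpha\le\beta$ of $h$, we call
\[
 I[\alpha,\beta]=\bigcup_{\alpha\le hi\le\beta}(ig+H)
\]
an \emph{interval} of \emph{length} $\ell=\beta-\alpha+h$. It has
$\min\{\ell,hq\}$ elements, and
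\begin{equation}\label{eq:extend}
 I[\alpha,\beta]+\{0,x\}=I[\alpha,\beta+w(x)]
 \qquad\text{if }w(x)\le\ell.
\end{equation}
If $w(x)>\ell$, the interval is disjoint from its translate by $x$,
because $\ell+w(x)<2w(x)\le hq$.

\begin{lemma}\label{lem:extension}
Let $P\subseteq(S\cap J)\setminus\{y_1\}$, and suppose that $\Sig(P)$
contains an interval of length $\ell\ge k^2/3$. Then $S\subseteq J$ and
\[
 M(S)\ge\ell+w(S\setminus P)-w(y_1)+h.
\]
\end{lemma}

\begin{proof}
We have $M((S\cap J)\setminus\{y_1\})<M(S\cap J)\le hq$. So an interval
contained in $\Sig((S\cap J)\setminus\{y_1\})$ has length less than
$hq$, and its size equals its length. By \eqref{eq:standing}, $\Sig(S)$
cannot contain two disjoint sets of size at least $k^2/3$. An element of
$S\setminus J$ would translate our interval to a disjoint set, so
$S\subseteq J$.

Adjoin the elements of $S\setminus(P\cup\{y_1\})$ to $P$ one at a time.
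The current interval can never be disjoint from its translate, so
\eqref{eq:extend} applies at every step. We reach an interval of length
$\ell+w(S\setminus P)-w(y_1)<hq$. Adjoining $y_1$ extends it by at
least one new coset of $H$.
\end{proof}

\begin{lemma}\label{lem:approximate}
We have $S\subseteq J$ and $M(S)\ge w(S)-16d$.
\end{lemma}

\begin{proof}
Let $P=D\setminus\{y_1\}$, and let $P_0$ consist of its elements of
weight less than $16d$. We first check that
$I[7d,25d]\subseteq\Sig(P_0)$. Take $z\in ig+H$ with
$7d\le hi\le25d$. The number of ordered pairs $(u,v)$ of elements with
weights in $(0,16d)$ such that $u+v=z$ and $w(u)+w(v)=hi$ is
\[
 \min\{hi,\,32d-hi\}-h\ge6d.
\]
At most $h\le d$ of these pairs have $u=v$, and at most $2(d+1)\le4d$
have an entry outside $P_0$. Any other pair represents $z$ as required.

Now adjoin the elements of $P\setminus P_0$ in order of weight. The
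interval starts with length greater than $18d$, and by \eqref{eq:gaps}
the first new weight is less than $18d$. Each step increases the length
by at least $16d$ and the next weight by at most $2d$. So
\eqref{eq:extend} always applies, and
$\Sig(P)\supseteq I[7d,w(P)-w(P_0)]$. Passing to complementary subsets
of $P$ shows that $\Sig(P)$ contains $I[w(P_0),w(P)-7d]$ as well. Since
$w(P_0)\le(16d)^2\le w(P)/2$, the two intervals together cover
$I[7d,w(P)-7d]$. Its length exceeds $w(P)-14d\ge k^2/3$, and
Lemma~\ref{lem:extension} gives the result because $w(y_1)\le2d$.
\end{proof}

\section{The exact bound and the extremal sets}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For the upper bound we use the known construction with a subgroup of
order two. In $\mathbb Z/2\mathbb Z\oplus\mathbb Z/n\mathbb Z$, where
$n>\lfloor k^2/4\rfloor$, take $(1,0)$ and the elements
$(j,\lceil j/2\rceil)$ for $1\le j<k$. The integers $\lceil j/2\rceil$
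add up to $\lfloor k^2/4\rfloor$. So this set is zero-sum-free and has
$M\le2(\lfloor k^2/4\rfloor+1)=F(k)+1$.

For the lower bound we show that \eqref{eq:standing} forces
$\N(S)\ge F(k)$. Let $a=|S\cap H|$ and write $k-a=hm+b$ with
$0\le b<h$. Any $k-a$ distinct elements of positive weight have total
weight at least
\begin{equation}\label{eq:least-weight}
 W=\sum_{j=1}^{k-a}h\lceil j/h\rceil
  =\frac{k^2-a^2+(h-2a)(k-a)+b(h-b)}2 .
\end{equation}
Lemma~\ref{lem:approximate} and \eqref{eq:standing} therefore give
\begin{equation}\label{eq:squeeze}
 W\le w(S)\le k^2/2+o(k).
\end{equation}
Since $M(S\cap H)\le h$, we have $a^2\le9h=o(k)$ by \eqref{eq:olson} and
$h\ge2a$ by \eqref{eq:linear}. If $h>2a$, then
$W\ge k^2/2+k/2-o(k)$, contrary to \eqref{eq:squeeze}. Hence $h=2a$, and
\eqref{eq:linear} shows that $a\in\{1,2,3\}$ and $\Sig(S\cap H)=H$. Now
\eqref{eq:least-weight} and \eqref{eq:squeeze} give $w(S)\le W+o(k)$.

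The heaviest element of $S$ has weight at least $k-3$. If an element
with weight in $(0,0.9k]$ were missing from $S$, exchanging the two
would show that $w(S)\ge W+0.1k-3$. So none is missing, and
$w(y_j)=h\lceil j/h\rceil$ for every $y_j\in D$. As $h\ge2$, this gives
\begin{equation}\label{eq:complete}
 w(y_1)=h,\qquad w(y_j)\le h(j-1)\quad(j\ge2).
\end{equation}

Start from $\Sig(S\cap H)=I[0,0]$ and adjoin $y_2,y_3,\ldots$ in order.
Just before $y_j$ is adjoined the length is at least $h(j-1)$, so
\eqref{eq:extend} applies. For $P=(S\cap H)\cup(D\setminus\{y_1\})$ we
obtain $\Sig(P)=I[0,w(P)]$, an interval of length $w(P)+h\ge k^2/3$.
Lemma~\ref{lem:extension} yields
\begin{equation}\label{eq:final}
 M(S)\ge w(S)+h\ge W+h=\frac{k^2+a(4-a)+b(h-b)}2\ge\frac{k^2+3}2 .
\end{equation}
The integer $W+h$ is thus at least $\lceil(k^2+3)/2\rceil=F(k)+1$, and
$\N(S)\ge F(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
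Let $R$ be a zero-sum-free $k$-element set with $\N(R)=F(k)$, and let
$S$ be the set obtained from it by the sign changes made above. The
first two inequalities in \eqref{eq:final} must be equalities. Hence
$a(4-a)+b(h-b)\le4$, which forces $b=0$ when $h$ is $4$ or $6$. The set
$\Sig(R\cap H)\subseteq H$ has the same size as $\Sig(S\cap H)=H$, so
(i) holds. The bound $hq\ge M(S)=W+h$ gives (iii). Since $w(S)=W$, the
set $S\setminus H$ has the form in (ii). When all of $S\setminus H$ is
listed by weight as $y_1,\ldots,y_{k-a}$, it satisfies
\eqref{eq:complete}.

It remains to compare the signs in $R$ and $S$. Conditions (i)--(iii)
are preserved on negating both the set and $g$, so we may assume
$y_1\in R$. Suppose that $j\ge2$ is the least index with $y_j\notin R$.
Then $-y_j\in R$. By \eqref{eq:extend} and \eqref{eq:complete}, the
subset sums of $(R\cap H)\cup\{y_1,\ldots,y_{j-1}\}$ cover
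$I[0,h(j-1)]$, which contains $y_j$. This produces a nonempty zero-sum
subset of $R$. So there is no such $j$, and $R\setminus H=S\setminus H$.

Conversely, the subset sums of a set satisfying (i)--(iii) lie in
$I[0,W]$, with $W$ given by \eqref{eq:least-weight} for $a=h/2$. By (i),
their number is at most $W+h\le k^2/2+2$. Such a set has $\N\le F(k)$,
and equality follows from Theorem~\ref{th:exact}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGGH}
\'E. Balandraud, B. Girard, S. Griffiths, and Y. O. Hamidoune,
\emph{Subset sums in abelian groups}, arXiv:1112.1929.

\bibitem{CFP}
D. Conlon, J. Fox, and H. T. Pham,
\emph{Subset sums, completeness and colorings}, arXiv:2104.14766.

\bibitem{DF}
J.-M. Deshouillers and G. A. Freiman,
\emph{When subset-sums do not cover all the residues modulo $p$},
J. Number Theory \textbf{104} (2004), 255--262.

\bibitem{DP}
J.-M. Deshouillers and G. Prakash,
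\emph{Large zero-free subsets of $\mathbb Z/p\mathbb Z$}, arXiv:0901.3713.

\bibitem{EE}
R. B. Eggleton and P. Erd\H{o}s,
\emph{Two combinatorial problems in group theory},
Acta Arith. \textbf{21} (1972), 111--116.

\bibitem{EH}
P. Erd\H{o}s and H. Heilbronn,
\emph{On the addition of residue classes mod $p$},
Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{GLPS}
W. Gao, Y. Li, J. Peng, and F. Sun,
\emph{Subsums of a zero-sum free subset of an abelian group},
Electron. J. Combin. \textbf{15} (2008), R116.

\bibitem{Griffiths}
S. Griffiths,
\emph{Asymptotically tight bounds on subset sums}, arXiv:0806.0092.

\bibitem{HLZ}
D. Han, C. Liu, and Q. Zhong,
\emph{Zero-sum free subset sums and Olson constants}, arXiv:2612.03591.

\bibitem{LS}
V. F. Lev and P. Y. Smeliansky,
\emph{On addition of two distinct sets of integers},
Acta Arith. \textbf{70} (1995), 85--91.

\bibitem{Liu}
C. Liu,
\emph{The minimum number of subset sums of a zero-sum-free set},
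arXiv:2610.38373, revision of November 27, 2026.

\bibitem{Olson}
J. E. Olson,
\emph{Sums of sets of group elements},
Acta Arith. \textbf{28} (1975), 147--156.

\bibitem{Scherk}
P. Scherk,
\emph{Distinct elements in a set of sums},
Amer. Math. Monthly \textbf{62} (1955), 46--47.

\bibitem{TV}
T. Tao and V. Vu,
\emph{John-type theorems for generalized arithmetic progressions and
iterated sumsets}, Adv. Math. \textbf{219} (2008), 428--449.

\end{thebibliography}

\end{document}
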